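\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact*}{Fact}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\UU{\mathcal U}
\def\VV{\mathcal V}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ind}[1]{\mathds{1}_{#1}}

\begin{document}
\pagestyle{plain}
\title{A short proof of the entropy criterion in the CLT for a field of
martingale differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Giraudo, Lesigne and Voln\'y says that an ergodic $\Z^2$-action
carries a field of square integrable martingale differences with a non-normal
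limit law exactly when each generator has positive entropy on the invariant
sets of the other one. We give a short proof, which relies on no earlier limit
theorem for random fields.

When one of the entropies vanishes, the sign of the conditional covariance of
two rows is predictable, which forces this covariance to be zero. The normal
limit then follows from the one-dimensional martingale CLT, applied once in
each direction. Neither truncation nor moments of order higher than two are
needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note is about the Central Limit Theorem (CLT) for stationary martingale
differences indexed by $\Z^2$, and about the actions for which its limit can
fail to be normal.

Let $T=(T_{i,j})_{i,j\in\Z}$ be an ergodic measure preserving action of $\Z^2$
on a probability space $(\Omega,\A,\mu)$. Random variables are real, and
$\sigma$-algebras are taken modulo null sets. An increasing family
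$(\F_{i,j})_{i,j\in\Z}$ of sub-$\sigma$-algebras of $\A$ is a {\it completely
commuting invariant filtration} when, for all indices,
\begin{enumerate}[label=(\roman*)]
\item\label{inv} $\F_{i,j}=T_{i,j}^{-1}\F_{0,0}$;
\item\label{com}
$\E{\E{g\mid\F_{i,j}}\mid\F_{i',j'}}=\E{g\mid\F_{\min(i,i'),\min(j,j')}}$
for every $g\in\LL^1$.
\end{enumerate}
We write $\F_{i,\infty}=\bigvee_j\F_{i,j}$ and
$\F_{\infty,j}=\bigvee_i\F_{i,j}$. A function $f\in\LL^2$ is a {\it martingale
difference} if, for some filtration of this kind, it is $\F_{0,0}$-measurable
and $\E{f\mid\F_{-1,\infty}}=\E{f\mid\F_{\infty,-1}}=0$. Each variable
$X_{i,j}=f\circ T_{i,j}$ is then $\F_{i,j}$-measurable, and
\begin{equation}\label{eq:mart}
\E{X_{i,j}\mid\F_{i-1,\infty}}=\E{X_{i,j}\mid\F_{\infty,j-1}}=0 .
\end{equation}
The CLT concerns the distribution, as $\min(m,n)\to\infty$, of
$$
Z_{m,n}=\frac1{\sqrt{mn}}\sum_{i=1}^m\sum_{j=1}^nX_{i,j}.
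$$

Voln\'y proved that $Z_{m,n}$ always converges in distribution to a mixture of
normal laws \cite{V19}, and that the limit is normal if $T_{1,0}$ or $T_{0,1}$
is ergodic \cite{V15}. The product fields $X_{i,j}=U_iV_j$ of Wang and
Woodroofe \cite{WW} have non-normal limits. Let $\I_1$ and $\I_2$ be the
$\sigma$-algebras of sets invariant under $T_{1,0}$ and under $T_{0,1}$
respectively. Giraudo, Lesigne and Voln\'y \cite[Theorem 3]{GLV} found the
following dichotomy:

\smallskip
- when $T_{0,1}$ has zero entropy on $\I_1$, or $T_{1,0}$ has zero entropy on
$\I_2$, every martingale difference has a normal limit;

- when both entropies are positive, some martingale difference has a
non-normal limit.
\smallskip

The first assertion is the substantial one. Its proof in \cite{GLV} (we always
refer to the arXiv version) starts from the general limit theorem of
\cite{V19} and its description of the random variance. For $f\in\LL^4$
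satisfying a tail condition, this variance is shown to be constant by means of
commutation properties of conditional expectations and Burkholder's inequality
\cite[Propositions 2 and 4]{GLV}. The tail condition comes from a theorem on
the Pinsker $\sigma$-algebra \cite{V87}, and an approximation argument leads
from $\LL^4$ to $\LL^2$. The recent preprint \cite{V26} also builds on
\cite{V19}, and uses a finer truncation to remove the fourth moment from
\cite[Proposition 4]{GLV}.

We use none of these results. Apart from basic facts of ergodic theory and
weak convergence, our only tool is the one-dimensional CLT for martingale
arrays. The point is that zero entropy makes the rows of the field exactly
orthogonal given $\I_1$, for a reason that takes a few lines, and that this
orthogonality can replace the ergodicity of a generator in Voln\'y's original
block argument \cite{V15}. Other borrowed ideas are credited where they
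appear.

The note is arranged as follows.

Section \ref{factors} contains what we need about $\I_1$ and $\I_2$. In
Section \ref{orth} we prove the orthogonality of the rows, and in Section
\ref{normal} we show that it yields a normal limit.

Section \ref{entropy} concludes the proof of the dichotomy, and ends with an
example showing why we keep to dimension two.

\section{The two factors of invariant sets}\label{factors}

Since the generators commute, $T_{0,1}^{-1}\I_1=\I_1$. Hence
\begin{equation}\label{eq:equiv}
\E{g\circ T_{0,j}\mid\I_1}=\E{g\mid\I_1}\circ T_{0,j}
\qquad(g\in\LL^1,\ j\in\Z).
\end{equation}
The system $(\Omega,\I_1,\mu,T_{0,1})$ is ergodic, because its invariant sets
are invariant under the whole action. The same holds for
$(\Omega,\I_2,\mu,T_{1,0})$.

The next observation is \cite[Proposition 1]{GLV}. It will serve only to build
the non-normal example.

\begin{prop}\label{indep}
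We have $\mu(A\cap B)=\mu(A)\mu(B)$ for all $A\in\I_1$ and $B\in\I_2$.
\end{prop}

\begin{proof}
As $B$ is $T_{0,1}$-invariant and $T_{0,1}$ is ergodic on $\I_1$,
\[
\mu(A\cap B)=\E{\ind{B}\cdot\frac1n\sum_{j=1}^n\ind{A}\circ T_{0,j}}
\longrightarrow\mu(A)\mu(B).\qedhere
\]
\end{proof}

\section{Conditional orthogonality forced by zero entropy}\label{orth}

Let $S$ be an invertible measure preserving transformation of a probability
space. The entropy of the process generated by a finite-valued random variable
$\xi$ is $H(\xi\mid\xi\circ S^{-1},\xi\circ S^{-2},\dots)$, and the entropy of
$S$ is the supremum of these numbers (see \cite[Chapter 4]{W}). This gives the
following classical characterization, which is all that we use about entropy.

\begin{fact*}
The entropy of $S$ is zero if and only if every finite-valued random variable
$\xi$ is measurable with respect to its past
$\sigma(\xi\circ S^{-\ell},\ \ell\geq1)$.
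\end{fact*}

\begin{lem}\label{lem:orth}
Suppose that $T_{0,1}$ has zero entropy on $\I_1$. Then every martingale
difference $f$ satisfies
\begin{equation}\label{eq:orth}
\E{X_{0,j}X_{0,k}\mid\I_1}=0\qquad\text{for all }j<k.
\end{equation}
\end{lem}

\begin{proof}
Let $c=\E{X_{0,j}X_{0,k}\mid\I_1}$ and
$\xi=\operatorname{sign}(c)\in\{-1,0,1\}$. By the ergodic theorem, $c$ is the
limit in $\LL^1$ of $\frac1m\sum_{i=1}^mX_{i,j}X_{i,k}$, so $\xi$ is
$\F_{\infty,k}$-measurable. Thus $\xi\circ T_{0,-\ell}$ is
$\F_{\infty,k-1}$-measurable for every $\ell\geq1$. By the Fact, applied to
$(\Omega,\I_1,\mu,T_{0,1})$, the variable $\xi$ is itself
$\F_{\infty,k-1}$-measurable. So is $X_{0,j}$, and \eqref{eq:mart} gives
\[
\E{|c|}=\E{\xi X_{0,j}X_{0,k}}
=\E{\xi X_{0,j}\,\E{X_{0,k}\mid\F_{\infty,k-1}}}=0.\qedhere
\]
\end{proof}

\underline{Remark 1.} Two known ideas lie behind this computation.
Conditioning the cross terms on $\I_1$ preserves their martingale property, as
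noticed in the proof of \cite[Proposition 4]{GLV}; and a system of zero
entropy carries no nonzero stationary sequence of martingale differences
(cf.\ \cite{V87}).

\section{Limit law when the rows are conditionally orthogonal}\label{normal}

We first recall McLeish's CLT \cite{M}, in the form given by Hall and Heyde.
The statement below is the case of \cite[Theorem 3.2]{HH} in which the
filtration does not depend on $n$.

\begin{theorem*}
Let $(\G_j)_{j\geq0}$ be a filtration and, for each $n\geq 1$, let
$(D_{n,j})_{1\leq j\leq n}$ be square integrable martingale differences with
respect to it. Suppose that, as $n\to\infty$,
\begin{enumerate}[label=(\alph*)]
\item\label{max} $\E{\max_{j\leq n}D_{n,j}^2}\to0$;
\item\label{var} $\sum_{j=1}^nD_{n,j}^2$ converges in probability to a finite
random variable $\eta^2$.
\end{enumerate}
Then the characteristic function of $\sum_{j=1}^nD_{n,j}$ converges at each
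$t\in\R$ to $\E{\exp(-t^2\eta^2/2)}$.
\end{theorem*}

\underline{Comment.} Condition \ref{max} holds whenever
$D_{n,j}=g_n\circ S^j/\sqrt n$, with $S$ measure preserving and $(g_n^2)$
uniformly integrable. Indeed, for every $\varepsilon>0$,
$$
\E{\max_{j\leq n}D_{n,j}^2}\leq
\varepsilon+\E{g_n^2\,\ind{\{g_n^2>\varepsilon n\}}}.
$$

We also recall that, if nonnegative integrable variables $Y_m$ converge in
distribution to an integrable variable $Y$, then $(Y_m)$ is uniformly
integrable if and only if $\E{Y_m}\to\E{Y}$ (see \cite[Theorem 5.4]{B}).

\begin{prop}\label{prop:normal}
Let $f$ be a martingale difference satisfying \eqref{eq:orth}, and let
$\sigma^2=\E{f^2}$. Then $Z_{m,n}$ converges in distribution to
$\mathcal N(0,\sigma^2)$ as $\min(m,n)\to\infty$.
\end{prop}

\begin{proof}
Put
$$
R_{m,j}=\frac1{\sqrt m}\sum_{i=1}^mX_{i,j}=R_{m,0}\circ T_{0,j}
\qquad\text{and}\qquad s_j=\E{X_{0,j}^2\mid\I_1}^{1/2}.
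$$
By \eqref{eq:equiv}, $s_j=s_0\circ T_{0,j}$. Since $T_{0,1}$ is ergodic on
$\I_1$, the sequence $(s_j)$ is stationary and ergodic, and
$\E{s_j^2}=\sigma^2$. On an extension of the probability space, let $(N_j)$ be
an i.i.d.\ standard normal sequence independent of $(s_j)$.

\smallskip
1. {\it The CLT along the rows.} Fix $k\geq1$ and $a_1,\dots,a_k\in\R$, and
let $g=\sum_{j=1}^ka_jX_{0,j}$. The variables $g\circ T_{i,0}$ are martingale
differences for $(\F_{i,\infty})_i$. By the ergodic theorem and
\eqref{eq:orth},
$$
\frac1m\sum_{i=1}^mg^2\circ T_{i,0}\longrightarrow\E{g^2\mid\I_1}
=\sum_{j=1}^ka_j^2s_j^2\qquad\text{in }\LL^1.
$$
The Theorem and the Comment therefore show that
$\sum_ja_jR_{m,j}=m^{-1/2}\sum_{i=1}^mg\circ T_{i,0}$ converges in
distribution to $\sum_ja_js_jN_j$. By the Cram\'er--Wold device,
\begin{equation}\label{eq:rows}
(R_{m,1},\dots,R_{m,k})\longrightarrow(s_1N_1,\dots,s_kN_k)
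\quad\text{in distribution as }m\to\infty.
\end{equation}
Moreover $\E{R_{m,1}^2}=\sigma^2=\E{s_1^2N_1^2}$ for all $m$, so
$(R_{m,1}^2)_m$ is uniformly integrable. By stationarity, so is the whole
family $(R_{m,j}^2)_{m,j}$.

\smallskip
2. {\it The sum of squares.} Let
$$
\delta(m,n)=\norm{\frac1n\sum_{j=1}^nR_{m,j}^2-\sigma^2}_1,\qquad
\delta_k=\norm{\frac1k\sum_{j=1}^ks_j^2N_j^2-\sigma^2}_1 .
$$
By \eqref{eq:rows} and uniform integrability, $\delta(m,k)\to\delta_k$ as
$m\to\infty$, for each $k$. The product of an ergodic system and a Bernoulli
shift is ergodic, so the stationary sequence $(s_j^2N_j^2)$ is ergodic. Its
mean is $\sigma^2$, hence $\delta_k\to0$.

Now cut $\{1,\dots,n\}$ into consecutive blocks of length $k$, leaving fewer
than $k$ indices over. Stationarity in $j$ and the triangle inequality give
$$
\delta(m,n)\leq\delta(m,k)+\frac{2k\sigma^2}{n}.
$$
Letting $\min(m,n)\to\infty$ and then $k\to\infty$, we obtain
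\begin{equation}\label{eq:squares}
\lim_{\min(m,n)\to\infty}\delta(m,n)=0.
\end{equation}

\smallskip
3. {\it The CLT across the rows.} Let $(m_n)$ be any sequence of positive
integers tending to infinity. The variables $D_{n,j}=R_{m_n,j}/\sqrt n$,
$1\leq j\leq n$, are martingale differences for $(\F_{\infty,j})_j$, and their
sum is $Z_{m_n,n}$. They satisfy \ref{max} by the Comment, with
$g_n=R_{m_n,0}$. They satisfy \ref{var} with $\eta^2=\sigma^2$ by
\eqref{eq:squares}. Hence $Z_{m_n,n}$ converges in distribution to
$\mathcal N(0,\sigma^2)$. As $(m_n)$ is arbitrary, the proposition follows.
\end{proof}

\underline{Remark 2.} The scheme of this proof is that of \cite{V15}, which
treats the case where $\I_1$ is trivial and $s_j=\sigma$. Mixed normal limits
for finitely many rows, and the same way of obtaining uniform integrability,
appear in \cite[Lemma 5 and proof of Lemma 8]{V19}. Condition \eqref{eq:orth}
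makes the limit sequence in \eqref{eq:rows} ergodic. The limit of the sum of
squares is then a constant, and the delicate part of \cite{V19}, which handles
a variance converging only in distribution, is not needed.

\section{Limit law and entropy}\label{entropy}

\subsection{The criterion for a non-normal limit}

We can now prove the theorem of Giraudo, Lesigne and Voln\'y. As in their
proof, the filtration in the existence statement is constructed together with
$f$, on a factor of the system. (It cannot be prescribed: the constant
filtration $\F_{i,j}=\A$ admits only $f=0$.) The Dirac mass at $0$ counts as a
normal law.

\begin{theorem}\label{main}
An ergodic $\Z^2$-action admits a martingale difference $f\in\LL^2$ for which
$Z_{m,n}$ has a non-normal limit if and only if the entropies of $T_{0,1}$ on
$\I_1$ and of $T_{1,0}$ on $\I_2$ are both positive. More precisely, as
$\min(m,n)\to\infty$:
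\begin{enumerate}[label=\arabic*.]
\item if one of these entropies is zero, then $Z_{m,n}$ converges in
distribution to $\mathcal N(0,\E{f^2})$ for every martingale difference $f$;
\item if both are positive, there is a bounded martingale difference $f$ for
which $Z_{m,n}$ converges in distribution to the product of two independent
standard normal variables.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Exchanging the coordinates if necessary, we may assume that $T_{0,1}$ has
zero entropy on $\I_1$. Apply Lemma \ref{lem:orth} and Proposition
\ref{prop:normal}.

\smallskip
2. Following \cite{GLV}, we realize the example of \cite{WW} inside
$\I_1\vee\I_2$. As in \cite{V26}, we use martingale differences instead of
i.i.d.\ sequences, which avoids Sinai's factor theorem.

By the Fact, there are finite-valued variables $\xi$ and $\zeta$, measurable
for $\I_2$ and $\I_1$ respectively, such that, with
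$$
\UU_i=\sigma(\xi\circ T_{\ell,0},\ \ell\leq i)\subset\I_2,\qquad
\VV_j=\sigma(\zeta\circ T_{0,\ell},\ \ell\leq j)\subset\I_1,
$$
the bounded functions $u=\xi-\E{\xi\mid\UU_{-1}}$ and
$v=\zeta-\E{\zeta\mid\VV_{-1}}$ are nonzero. Rescale $\xi$ and $\zeta$ so that
$\norm u_2=\norm v_2=1$, and set
$$
f=uv,\qquad\F_{i,j}=\UU_i\vee\VV_j.
$$

Property \ref{inv} holds because $\xi\circ T_{0,1}=\xi$ and
$\zeta\circ T_{1,0}=\zeta$. By Proposition \ref{indep}, for
$a\in\LL^\infty(\I_2)$, $b\in\LL^\infty(\I_1)$ and $i,j\in\Z\cup\{\infty\}$,
\begin{equation}\label{eq:product}
\E{ab\mid\F_{i,j}}=\E{a\mid\UU_i}\,\E{b\mid\VV_j};
\end{equation}
indeed both sides have the same integral over $A\cap B$ when $A\in\UU_i$ and
$B\in\VV_j$. This gives \ref{com} for $g=ab$, hence for
$g\in\LL^1(\I_1\vee\I_2)$ by linearity and density, hence for all $g\in\LL^1$
by conditioning first on $\I_1\vee\I_2$. The function $f$ is
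$\F_{0,0}$-measurable, and \eqref{eq:product} with $a=u$, $b=v$ shows that it
is a martingale difference.

Finally, since $u\circ T_{0,1}=u$ and $v\circ T_{1,0}=v$,
$$
Z_{m,n}=\left(\frac1{\sqrt m}\sum_{i=1}^mu\circ T_{i,0}\right)
\left(\frac1{\sqrt n}\sum_{j=1}^nv\circ T_{0,j}\right).
$$
The two factors are independent by Proposition \ref{indep}. Each is a
normalized sum of a stationary ergodic sequence of martingale differences of
variance $1$, so it converges in distribution to $\mathcal N(0,1)$ by the
Theorem recalled in Section \ref{normal}. Thus $Z_{m,n}$ converges in
distribution to a product of two independent standard normal variables. This
product is centered, with variance $1$ and fourth moment $9$, so it is not
normal.
\end{proof}

\subsection{Remark on higher dimensions}

The criterion is stated in \cite{GLV} for $\Z^2$ only, and its most direct
analogue for $\Z^3$ is false. For a $\Z^3$-action, let $\I_q$ be the
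$\sigma$-algebra of invariant sets of the $q$-th generator. The factor of
product type defined in \cite{GLV} is
$$
\I=(\I_2\cap\I_3)\vee(\I_1\cap\I_3)\vee(\I_1\cap\I_2).
$$

Equip $\R^{\Z}\times\R^{\Z^2}$ with the measure under which the coordinates
$U_i$ and $V_{j,k}$ are independent and standard normal, and let $T_{i,j,k}$
shift $U$ by $i$ and $V$ by $(j,k)$. By independence, the $\sigma$-algebras
$$
\F_{i,j,k}=\sigma(U_{i'},V_{j',k'}\ ;\ i'\leq i,\ j'\leq j,\ k'\leq k)
$$
form a completely commuting invariant filtration, for which $f=U_0V_{0,0}$ is
a martingale difference. Every normalized sum of this field over a box is a
product of two independent standard normal variables, so the limit is not
normal.

On the other hand $\I_1=\sigma(V)$ and $\I_2=\I_3=\sigma(U)$. Hence the action
is ergodic and $\I=\sigma(U)$, a factor on which $T_{0,1,0}$ acts as the
identity. Positive entropy of every generator on $\I$ is therefore not
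necessary for a non-normal limit. In particular, the ``only if'' part of
\cite[Theorem 2]{V26}, as formulated in that preprint, does not hold in
dimension three.

\end{document}
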